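\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\field}{\mathbf{k}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\bA}{\overline{A}}
\newcommand{\cut}[1]{\langle #1\rangle}

\title{A short proof of the $g$-theorems\\ for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hD$ be a connected, orientable homology manifold with its boundary coned off. Novik and Swartz proved that a generic Artinian reduction of the Stanley--Reisner ring of $\hD$ is Gorenstein modulo its interior socle. They computed the socle and the Hilbert function of the quotient, and deduced two $g$-theorems. We give a short proof of these results, based on one cochain complex and one explicit homotopy. It needs no local cohomology, Buchsbaum modules, or double complexes. The Gorenstein property and the two formulas are obtained for every linear system of parameters.
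\end{abstract}

\section{Introduction}

The subject of this note is the work of Novik and Swartz \cite{NS-bdry} on face numbers of manifolds with boundary. Our aim is to derive its main results directly from the classical fact that the Stanley--Reisner ring of a homology sphere is Gorenstein.

By the $g$-theorem \cite{Billera-Lee, Stanley-80}, the $g$-vectors of simplicial polytopes are exactly the $M$-vectors. For closed orientable manifolds whose vertex links have the weak Lefschetz property, two modifications of the $g$-vector by Betti numbers are again $M$-vectors: the $g''$-vector \cite{NS-Gor} and the $\tilde g$-vector \cite{Murai-Nevo}. To treat a manifold with boundary $\Delta$, Novik and Swartz follow Kalai \cite{Kalai} and attach a cone over $\partial\Delta$ with apex $v_0$. They show that a generic Artinian reduction of the ring of the resulting complex $\hD$ is Gorenstein modulo its interior socle, and they find the Hilbert functions of the socle and of the quotient \cite[Theorems 3.1 and 4.1]{NS-bdry}. Both $g$-theorems then extend \cite[Theorems 5.1 and 5.3]{NS-bdry}.

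The difficulty is that $v_0$ is usually singular. The proof in \cite{NS-bdry} uses Gr\"abe's description of local cohomology \cite{Grabe}, the socle theorem for Buchsbaum modules \cite{NS-socle}, and three results on isolated singularities from \cite{NS-sing}: the Buchsbaum property of the quotient by one linear form, a formula for the $h'$-numbers, and Dehn--Sommerville relations. In the absence of singularities there is a more elementary approach, due to Adiprasito \cite{Adiprasito} and Adiprasito--Yashfe \cite{AY}, and it is the closest precedent for ours. They arrange the rings of all stars into the \emph{partition complex}, tensor it with the Koszul complex of the parameters, and analyze the resulting double complex. That analysis uses the Cohen--Macaulay property of vertex stars, which may fail at $v_0$.

We make two changes to their approach. First, we index the partition complex of $\hD$ by the faces of $\Delta$ only, so the star of $v_0$ never appears. Second, we observe that multiplication by any variable other than $x_{v_0}$ is null-homotopic on this complex. After a change of basis, all parameters but the first are combinations of such variables. Dividing by them one at a time therefore changes the cohomology according to Pascal's rule. This induction is modeled on the one used for local cohomology in \cite{Schenzel} and \cite[Section 4]{NS-sing}, but the homotopy takes the place of the theory of Buchsbaum modules. It yields the Hilbert function and the socle together, in all degrees.

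Section 2 fixes notation and lists the classical facts we use. Section 3 contains the induction, Theorem \ref{thm:count}. In Section 4 we deduce the main theorem, Theorem \ref{thm:main}. In Section 5 we derive both $g$-theorems, Theorem \ref{thm:g}. The ideas of that last section belong to Swartz \cite{Swartz} and Murai--Nevo \cite{Murai-Nevo}; we give full proofs so that the account is complete.

\section{Preliminaries}

Our terminology agrees with \cite{NS-bdry, Stanley-96}. We work over an infinite field $\field$. Homology has coefficients in $\field$, and $\tb_i$ denotes the $i$-th reduced Betti number. We set $\binom{a}{b}=0$ unless $0\le b\le a$.

\subsection{Homology manifolds and completions}

A pure $(d-1)$-dimensional simplicial complex is a \emph{closed homology manifold} if the link of each non-empty face $F$ has the homology of $S^{d-1-|F|}$. It is a \emph{homology sphere} if this also holds for $F=\emptyset$. In a \emph{homology manifold with boundary} $\Delta$, links of non-empty faces are also allowed to be acyclic, and the faces with acyclic links, together with $\emptyset$, must form a closed $(d-2)$-dimensional homology manifold $\partial\Delta$. A connected $\Delta$ is \emph{orientable} if $\dim H_{d-1}(\Delta,\partial\Delta)=1$.

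From now on, \emph{$\Delta$ is a connected, orientable, $(d-1)$-dimensional homology manifold with boundary}, and $V$ is its vertex set. We leave aside the trivial case of a point, so $d\ge 2$. The \emph{completion} of $\Delta$ is the pure complex
\[
\hD:=\Delta\cup(v_0\ast\partial\Delta), \qquad v_0\notin V.
\]
Excision gives $\tilde H_j(\hD)\cong H_j(\Delta,\partial\Delta)$. Orientability and Poincar\'e--Lefschetz duality thus say, respectively, that
\begin{equation}\label{eq:PL}
\tb_{d-1}(\hD)=1 \qquad\mbox{and}\qquad \tb_{j-1}(\hD)=\tb_{d-j}(\Delta)\quad\mbox{for } 1\le j<d.
\end{equation}

\begin{lemma}\label{lem:links}
If $F$ is a non-empty face of $\Delta$, then $\lk_{\hD}F$ is a homology sphere.
\end{lemma}

\begin{proof}
It suffices to show that $\lk_{\hD}G$ has the homology of $S^{d-1-|G|}$ whenever $G\in\hD$ meets $V$. If $v_0\in G$, this link is $\lk_{\partial\Delta}(G\setminus v_0)$. If $G\in\Delta\setminus\partial\Delta$, it is $\lk_\Delta G$. If $G\in\partial\Delta$, it is the union of the acyclic complexes $\lk_\Delta G$ and $v_0\ast\lk_{\partial\Delta}G$ along $\lk_{\partial\Delta}G$, and the Mayer--Vietoris sequence applies.
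\end{proof}

\subsection{Stanley--Reisner rings of stars}

Let $R:=\field[\hD]$ be the Stanley--Reisner ring of $\hD$, and write $x_0$ for $x_{v_0}$. The monomials supported on faces form a basis of $R$, and the $h$-numbers are given by $\sum_i h_i(\hD)t^i=(1-t)^d\Hilb(R;t)$. Fix \emph{any} linear system of parameters (l.s.o.p.) $\Theta=\theta_1,\dots,\theta_d$ for $R$, so that
\[
A:=R/\Theta R
\]
is finite-dimensional. The \emph{socle} $\Soc A$ consists of the elements killed by all variables. Set
\[
\Soc^\circ A:=\bigoplus_{i<d}(\Soc A)_i,\qquad \bA:=A/\Soc^\circ A,
\]
and let $h'_i(\hD):=\dim A_i$ and $h''_i(\hD):=\dim\bA_i$.

Some $\theta_s$ involves $x_0$, for otherwise $A$ would surject onto $\field[x_0]$. Changing the basis of the span of $\Theta$ does not affect $A$, so we assume that
\begin{equation}\label{eq:normal}
\theta_1-x_0,\ \theta_2,\ \dots,\ \theta_d\ \mbox{ are linear combinations of the $x_v$ with $v\in V$.}
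\end{equation}
In particular, the $x_v$ with $v\in V$ generate $A$.

For a set $F$ of vertices, put $x_F:=\prod_{v\in F}x_v$ and $R^F:=R/(0:x_F)$. This ring is $\field[\st_{\hD}F]$ if $F$ is a face, and is zero otherwise. The definition provides two $R$-linear maps,
\begin{equation}\label{eq:maps}
\mbox{the restriction } R^F\to R^{F\cup v} \qquad\mbox{and}\qquad \cdot x_v: R^{F\cup v}\to R^F.
\end{equation}

The only result on Stanley--Reisner rings needed for the main theorem is the following; see \cite[Corollary II.4.2 and Theorem II.5.1]{Stanley-96}.

\begin{theorem}[Reisner, Hochster, Stanley]\label{thm:sphere}
If $\Sigma$ is a homology $(e-1)$-sphere, then $\field[\Sigma]$ is Cohen--Macaulay and Gorenstein, and $h_e(\Sigma)=1$.
\end{theorem}

For $\emptyset\ne F\in\Delta$, the ring $R^F$ is a polynomial ring over $\field[\lk_{\hD}F]$, and $\Theta$ is an l.s.o.p.\ for it. Lemma \ref{lem:links} and Theorem \ref{thm:sphere} therefore give the following.
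\begin{itemize}
\item[(CM)] For $\emptyset\ne F\in\Delta$, the sequence $\Theta$ is regular on $R^F$.
\item[(G)] For $v\in V$, the ring $A^v:=R^{\{v\}}/\Theta R^{\{v\}}$ vanishes in degrees $\ge d$, and its socle is the one-dimensional space $A^v_{d-1}$. Hence each non-zero homogeneous element of $A^v$ has a homogeneous multiple that spans $A^v_{d-1}$.
\end{itemize}

\section{The partition complex and the $h'$-numbers of $\hD$}

In this section we compute the Hilbert functions of $A$ and of its ideal
\[
N:=\Ker\Big[A\to\bigoplus_{v\in V}A^v\Big].
\]
For $s\ge1$ and integers $i,n$, define
\[
b_s(i,n):=\binom{s-1}{i}\tb_{n-1}(\Delta)+\binom{s-1}{i-1}\tb_{n-1}(\hD).
\]
These numbers vanish if $i<0$ or $n\le0$, and they satisfy Pascal's rule
\begin{equation}\label{eq:Pascal}
b_{s+1}(i,n)=b_s(i,n)+b_s(i-1,n).
\end{equation}

\begin{theorem}\label{thm:count}
For all $i\ge 0$,
\[
\dim N_i=b_d(i,i)\qquad\mbox{and}\qquad \dim A_i=h_i(\hD)-\sum_{n<i}(-1)^{i-n}b_d(i,n).
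\]
\end{theorem}

The proof uses the following variant of the partition complex of \cite{Adiprasito, AY}:
\[
P:\quad 0\to P^0\to P^1\to\cdots\to P^d\to0,\qquad P^j:=\bigoplus_{F\in\Delta,\ |F|=j}R^F.
\]
Thus $P^0=R$. Note that the stars are taken in $\hD$, while $F$ ranges over $\Delta$. We view $c\in P^j$ as an alternating function on $V^j$ with $c(u_1,\dots,u_j)\in R^{\{u_1,\dots,u_j\}}$. With restrictions understood, the differential is
\[
(\delta c)(u_0,\dots,u_j):=\sum_{p=0}^j(-1)^p\,c(u_0,\dots,\widehat{u_p},\dots,u_j).
\]
This makes $P$ a complex of graded $R$-modules. For $0\le s\le d$, write
\[
P\cut{s}:=P/(\theta_1,\dots,\theta_s)P,\qquad R\cut{s}:=R/(\theta_1,\dots,\theta_s),\qquad N\cut{s}:=H^0(P\cut{s})\subseteq R\cut{s}.
\]
Then $R\cut{d}=A$ and $N\cut{d}=N$. We need two lemmas about $P$.

\begin{lemma}\label{lem:homotopy}
For $v\in V$ and $0\le s\le d$, the variable $x_v$ annihilates $H^\ast(P\cut{s})$.
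\end{lemma}

\begin{proof}
Using the second map in \eqref{eq:maps}, define $\sigma:P^j\to P^{j-1}$ by
\[
(\sigma c)(u_1,\dots,u_{j-1}):=x_v\cdot c(v,u_1,\dots,u_{j-1}),
\]
with $\sigma=0$ on $P^0$. Expand $(\sigma\delta c)(u_1,\dots,u_j)=x_v\cdot(\delta c)(v,u_1,\dots,u_j)$. The first term is $x_v\,c(u_1,\dots,u_j)$, and the other terms add up to $-(\delta\sigma c)(u_1,\dots,u_j)$. Hence $\sigma\delta+\delta\sigma=x_v$. Since $\sigma$ is $R$-linear, this identity passes to $P\cut{s}$.
\end{proof}

The map $\sigma$ is an adaptation of the standard homotopy on a Koszul complex.

\begin{lemma}\label{lem:start}
We have $H^j(P)_0\cong\tilde H^{j-1}(\Delta)$ and $H^j(P)_i\cong\tilde H^{j-1}(\partial\Delta)$ for $i\ge1$. The map $\cdot x_0:H^j(P)_{i-1}\to H^j(P)_i$ is restriction to $\partial\Delta$ if $i=1$, and is the identity if $i\ge2$.
\end{lemma}

\begin{proof}
The complex $P$ is a direct sum of subcomplexes, one for each monomial of $R$. A monomial with support $G$ is non-zero in $R^F$ exactly when $F\cup G\in\hD$. Its summand is therefore the augmented cochain complex of $\{F\in\Delta\mid F\cup G\in\hD\}$, shifted by one. If $G$ contains some $v\in V$, this simplicial complex is a cone with apex $v$ and contributes no cohomology. The remaining monomials are $1$, which gives $\Delta$, and $x_0^i$ for $i\ge1$, which give $\partial\Delta$. Multiplication by $x_0$ maps the summand of $x_0^{i-1}$ to that of $x_0^i$ by restricting cochains.
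\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $a_s(i)$ be the coefficient of $t^i$ in $(1-t)^s\Hilb(R;t)$. We show by induction on $s=1,\dots,d$ that, for all $i$ and all $j\ge0$,
\begin{align}
\dim H^j(P\cut{s})_i&=b_s(i,i+j),\label{eq:a}\\
\dim R\cut{s}_i&=a_s(i)-\sum_{n<i}(-1)^{i-n}b_s(i,n).\label{eq:b}
\end{align}
The theorem is the case $s=d$, $j=0$.

Let $0\le s<d$ and $\theta:=\theta_{s+1}$. By (CM), $\theta$ is injective on $P\cut{s}^j$ for $j\ge1$. So if $y\in R\cut{s}$ and $\theta y=0$, then $\delta y=0$, that is, $y\in N\cut{s}$. Conversely, $\theta N\cut{s}=0$: for $s\ge1$ this follows from \eqref{eq:normal} and Lemma \ref{lem:homotopy}, while $N\cut{0}=0$ by Lemma \ref{lem:start}. Regarding $N\cut{s}$ as a subcomplex in position $0$, we obtain an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to P\cut{s}/N\cut{s}\xrightarrow{\ \cdot\theta\ }P\cut{s}\to P\cut{s+1}\to0.
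\end{equation}
Dividing $P\cut{s}$ by $N\cut{s}$ kills $H^0$ and does not change the other cohomology groups. Hence, for $j\ge0$, there is an exact sequence
\begin{equation}\label{eq:les}
\begin{split}
H^j(P\cut{s})_{i-1}\xrightarrow{\cdot\theta}H^j(P\cut{s})_i&\to H^j(P\cut{s+1})_i\\
&\to H^{j+1}(P\cut{s})_{i-1}\xrightarrow{\cdot\theta}H^{j+1}(P\cut{s})_i.
\end{split}
\end{equation}

For the base of the induction, take $s=0$ in \eqref{eq:les}. By \eqref{eq:normal} and Lemma \ref{lem:homotopy}, $\theta_1$ acts on $H^\ast(P)$ as $x_0$ does. Lemma \ref{lem:start} then shows that $H^j(P\cut{1})_i$ is $\tilde H^{j-1}(\Delta)$ for $i=0$ and is zero for $i\ge2$. For $i=1$, the sequence reads
\[
\tilde H^{j-1}(\Delta)\to\tilde H^{j-1}(\partial\Delta)\to H^j(P\cut{1})_1\to\tilde H^j(\Delta)\to\tilde H^j(\partial\Delta).
\]
The Mayer--Vietoris sequence of $\hD=\Delta\cup(v_0\ast\partial\Delta)$ has the same two outer maps, with $\tilde H^j(\hD)$ in the middle. Thus $\dim H^j(P\cut{1})_1=\tb_j(\hD)$, which proves \eqref{eq:a} for $s=1$. Equation \eqref{eq:b} holds for $s=1$ because $\theta_1$ is injective on $R$ and $b_1(i,n)=0$ for $n<i$.

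Now assume both formulas for some $s$ with $1\le s<d$. The outer maps of \eqref{eq:les} vanish by \eqref{eq:normal} and Lemma \ref{lem:homotopy}, so
\[
\dim H^j(P\cut{s+1})_i=b_s(i,i+j)+b_s(i-1,i+j).
\]
Position $0$ of \eqref{eq:ses}, together with $\dim N\cut{s}_{i-1}=b_s(i-1,i-1)$, gives
\begin{align*}
\dim R\cut{s+1}_i&=\dim R\cut{s}_i-\dim R\cut{s}_{i-1}+b_s(i-1,i-1)\\
&=a_{s+1}(i)-\sum_{n<i}(-1)^{i-n}\big(b_s(i,n)+b_s(i-1,n)\big).
\end{align*}
By \eqref{eq:Pascal}, these are \eqref{eq:a} and \eqref{eq:b} for $s+1$.
\end{proof}

By (G), $A_i=N_i$ for $i\ge d$. Theorem \ref{thm:count} and orientability therefore imply that
\begin{equation}\label{eq:top}
\dim A_d=\tb_{d-1}(\hD)=1\qquad\mbox{and}\qquad A_i=0\ \mbox{ for } i>d.
\end{equation}

\section{The Gorenstein property and the $h''$-numbers of $\hD$}

We can now prove the main theorem. For generic $\Theta$, it is \cite[Theorems 3.1 and 4.1]{NS-bdry}.

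\begin{theorem}\label{thm:main}
Let $\Delta$ be a connected, orientable homology manifold with boundary, of dimension $d-1$. Let $\Theta$ be any l.s.o.p.\ for $\field[\hD]$, and let $A=\field[\hD]/\Theta\field[\hD]$. Then $\bA$ is Gorenstein, with socle in degree $d$. Moreover, for $0\le i<d$,
\begin{enumerate}
\item $\dim(\Soc A)_i=\binom{d-1}{i}\tb_{i-1}(\Delta)+\binom{d-1}{i-1}\tb_{i-1}(\hD)$;
\item $h''_i(\hD)=h_i(\hD)-\sum_{j=1}^i(-1)^{i-j}\left(\binom{d-1}{i}\tb_{j-1}(\Delta)+\binom{d-1}{i-1}\tb_{j-1}(\hD)\right)$.
\end{enumerate}
\end{theorem}

One more lemma is required. Its statement appears in \cite[Proposition 4.24]{Swartz} for closed manifolds, and in \cite[Lemma 3.3]{NS-bdry}, where it is proved by comparing the $h'$-numbers of two singular complexes. We instead test injectivity in the top degree. This is a familiar device for spheres; see, for example, \cite[Lemma 2.6]{AH}.

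\begin{lemma}\label{lem:inj}
For every $v\in V$, the map $\cdot x_v:A^v\to A$ is injective.
\end{lemma}

\begin{proof}
The kernel is a graded ideal of $A^v$. So, by (G), the map is injective if and only if $x_vA_{d-1}\ne0$. This holds for at least one $v\in V$, because $A_d\ne0$ and the $x_v$ with $v\in V$ generate $A$. As $\Delta$ is connected, it remains to pass from such a vertex $v$ to a neighbor $u$ of $v$ in $\Delta$.

We claim that $x_u\ne0$ in $A^v$. The homology sphere $\lk_{\hD}v$ is not a cone, so some facet $G$ of $\hD$ contains $v$ but not $u$. Suppose that $x_u=\sum_s\lambda_s\theta_s$ in $R^{\{v\}}$, with $\lambda_s\in\field$. Restrict this relation to $R^G$, a polynomial ring in $d$ variables. There $x_u=0$ and the l.s.o.p.\ $\Theta$ is linearly independent, so all $\lambda_s$ vanish. Thus $x_u=0$ in $R^{\{v\}}$, which is false since $\{u,v\}$ is an edge.

By the claim and (G), some homogeneous multiple $x_uz$ spans $A^v_{d-1}$. Injectivity at $v$ gives $0\ne x_vx_uz\in A_d$, and so $x_uA_{d-1}\ne0$.
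\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An element $y\in A$ lies in the socle if and only if $x_vy=0$ for all $v\in V$, since these variables generate $A$. By Lemma \ref{lem:inj}, this means that $y$ restricts to zero in every $A^v$. Thus $\Soc A=N$, and both formulas follow from Theorem \ref{thm:count}.

Now let $i<d$, and let $y\in A_i$ be non-zero in $\bA$. Then $y\notin N$, so $y$ is non-zero in some $A^v$. By (G), a homogeneous multiple $zy$ spans $A^v_{d-1}$. By Lemma \ref{lem:inj}, $x_vzy$ is a non-zero element of $A_d=\bA_d$. Hence $y$ is not in the socle of $\bA$. By \eqref{eq:top}, the socle of $\bA$ is the one-dimensional space $\bA_d$.
\end{proof}

The last paragraph also shows that the multiplication pairings
\begin{equation}\label{eq:pairing}
\bA_i\times\bA_{d-i}\to\bA_d\cong\field
\end{equation}
are perfect. Furthermore, $\Hilb(R;t)=\Hilb(\field[\Delta];t)+\frac{t}{1-t}\Hilb(\field[\partial\Delta];t)$, so $h_i(\hD)=h_i(\Delta)+h_{i-1}(\partial\Delta)$. Using \eqref{eq:PL} and connectivity, we obtain the following.

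\begin{corollary}\label{cor:sym}
We have $h''_i(\hD)=h''_{d-i}(\hD)$ for $0\le i\le d$. For $i<d$,
\[
h''_i(\hD)=h_i(\Delta)+h_{i-1}(\partial\Delta)-\sum_{j=2}^i(-1)^{i-j}\left(\binom{d-1}{i}\tb_{j-1}(\Delta)+\binom{d-1}{i-1}\tb_{d-j}(\Delta)\right).
\]
\end{corollary}

\section{Applications: the two $g$-theorems}

A finite sequence is an \emph{$M$-vector} if it is an initial segment of the Hilbert function of a non-zero standard graded $\field$-algebra. Macaulay's theorem \cite[Theorem II.2.2]{Stanley-96} characterizes such sequences numerically. For $1\le r\le\lfloor d/2\rfloor$, set
\[
g''_r:=h''_r(\hD)-h''_{r-1}(\hD),\qquad
\tilde g_r:=g''_r-\binom{d-1}{r-1}\tb_{r-1}(\Delta)-\binom{d-1}{r-2}\tb_{d-r}(\Delta).
\]

Say that a pure $(e-1)$-dimensional complex $\Gamma$ has \emph{property $W_n$} if the quotient of $\field[\Gamma]$ by some $e+1$ linear forms vanishes in degree $n$. This is a Zariski-open condition on the forms, so it then holds for generic forms. In these terms, a homology $(e-1)$-sphere has the \emph{weak Lefschetz property} (WLP), as defined in \cite{NS-bdry}, exactly when it has $W_{\lfloor e/2\rfloor+1}$.

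Together with Corollary \ref{cor:sym}, the next result comprises \cite[Theorems 5.1 and 5.3]{NS-bdry}.

\begin{theorem}\label{thm:g}
Let $\Delta$ be as in Theorem \ref{thm:main}. Suppose that either
\begin{enumerate}
\item $m=2$ and $d\ge4$, or
\item $m=\lfloor d/2\rfloor$ and $\lk_{\hD}v$ has the WLP for every vertex $v$ of $\Delta$.
\end{enumerate}
Then $(1,g''_1,\dots,g''_m)$ and $(1,\tilde g_1,\dots,\tilde g_m)$ are $M$-vectors.
\end{theorem}

For the first case we quote, as Novik and Swartz do, the fact that \emph{every triangulated $2$-sphere has the WLP over every infinite field}; see \cite[Corollary 3.5]{Murai} and \cite{Whiteley}. The passage from links to the whole complex is the argument of \cite[Theorem 4.26]{Swartz}:

\begin{lemma}\label{lem:W}
Let $\Gamma$ be a pure $(e-1)$-dimensional complex. If all vertex links of $\Gamma$, with at most one exception, have $W_n$, then $\Gamma$ has $W_{n+1}$.
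\end{lemma}

\begin{proof}
Let $L$ be a sequence of $e+1$ generic linear forms, and let $v$ be a non-exceptional vertex. The ring $\field[\st_\Gamma v]/(L)$ vanishes in degree $n$, because this is true for the special sequence made of $x_v$ and $e$ forms that witness $W_n$ for $\lk_\Gamma v$. Multiplication by $x_v$ on $B:=\field[\Gamma]/(L)$ factors through this ring, so $x_vB_n=0$. Since a generic form involves the exceptional variable, the other variables generate $B$. Hence $B_{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
We first check that $\hD$ has $W_{d-m+1}$. By Lemma \ref{lem:W}, it suffices that $\lk_{\hD}v$ have $W_{d-m}$ for all $v\in V$. In case 2 this is the hypothesis. For case 1, a homology $2$-sphere is a connected closed surface of Euler characteristic $2$, hence a triangulated $2$-sphere, and so it has $W_2$. By Lemma \ref{lem:W} and induction, every homology $(e-1)$-sphere with $e\ge3$ has $W_{e-1}$. Now take $e=d-1$.

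Thus, for generic $\Theta$ and a generic linear form $\omega$, we have $\omega A_{d-r}=A_{d-r+1}$ for $0\le r\le m$. As $\omega$ kills the socle of $A$, we can form two graded ideals of $\bA$:
\[
K:=\Ker\big[\cdot\omega:\bA\to\bA\big],\qquad \tilde K:=\Ker\big[\cdot\omega:\bA\to A\big].
\]
Both are one-dimensional in degree $d$. For $1\le r\le m$, surjectivity and Corollary \ref{cor:sym} give
\begin{align*}
\dim K_{d-r}&=h''_{d-r}(\hD)-h''_{d-r+1}(\hD)=g''_r,\\
\dim\tilde K_{d-r}&=g''_r-\dim(\Soc^\circ A)_{d-r+1}=\tilde g_r.
\end{align*}
The last equality follows from Theorem \ref{thm:main}(1) and \eqref{eq:PL} when $r\ge2$. When $r=1$, it holds because $(\Soc^\circ A)_d=0$ and $\tb_0(\Delta)=0$.

We finish by dualizing, as in \cite[Theorem 5.4]{Murai-Nevo}. Given a graded ideal $I$ of $\bA$, let $J_r\subseteq\bA_r$ be the orthogonal complement of $I_{d-r}$ under \eqref{eq:pairing}. Then $J=\bigoplus_rJ_r$ is an ideal because $I$ is one, and $\dim(\bA/J)_r=\dim I_{d-r}$. Taking $I=K$ and $I=\tilde K$ produces the two required algebras.
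\end{proof}

\begin{remark}
The proof shows that $\cdot\omega:\bA_i\to\bA_{i+1}$ is surjective for $i\ge d-m$. By \eqref{eq:pairing}, it is then injective for $i<m$, which recovers \cite[Corollary 3.5]{NS-bdry}. When $\field$ has characteristic $2$, the WLP hypothesis in Theorem \ref{thm:g} is now known to hold automatically \cite{PP, APP, Karu-Xiao}; we have not used this.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{Adiprasito} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454.

\bibitem{AH} K.~Adiprasito and J.~Hakavuori. Of links and rings. arXiv:2612.37506.

\bibitem{APP} K.~Adiprasito, S.~A.~Papadakis, and V.~Petrotou. Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles. arXiv:2101.07245.

\bibitem{AY} K.~Adiprasito and G.~Yashfe. The partition complex: an invitation to combinatorial commutative algebra. In \emph{Surveys in Combinatorics 2021}. Cambridge Univ. Press, 2021. arXiv:2008.01044.

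\bibitem{Billera-Lee} L.~J.~Billera and C.~W.~Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. \emph{J. Combin. Theory Ser. A}, 31:237--255, 1981.

\bibitem{Grabe} H.-G.~Gr\"abe. The canonical module of a Stanley--Reisner ring. \emph{J. Algebra}, 86:272--281, 1984.

\bibitem{Kalai} G.~Kalai. Rigidity and the lower bound theorem.~I. \emph{Invent. Math.}, 88:125--151, 1987.

\bibitem{Karu-Xiao} K.~Karu and E.~Xiao. On the anisotropy theorem of Papadakis and Petrotou. \emph{Algebr. Comb.}, 6:1313--1330, 2023.

\bibitem{Murai} S.~Murai. Algebraic shifting of strongly edge decomposable spheres. \emph{J. Combin. Theory Ser. A}, 117:1--16, 2010.

\bibitem{Murai-Nevo} S.~Murai and E.~Nevo. On $r$-stacked triangulated manifolds. \emph{J. Algebraic Combin.}, 39:373--388, 2014.

\bibitem{NS-Gor} I.~Novik and E.~Swartz. Gorenstein rings through face rings of manifolds. \emph{Compos. Math.}, 145:993--1000, 2009.

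\bibitem{NS-socle} I.~Novik and E.~Swartz. Socles of Buchsbaum modules, complexes and posets. \emph{Adv. Math.}, 222:2059--2084, 2009.

\bibitem{NS-sing} I.~Novik and E.~Swartz. Face numbers of pseudomanifolds with isolated singularities. \emph{Math. Scand.}, 110:198--222, 2012.

\bibitem{NS-bdry} I.~Novik and E.~Swartz. $g$-vectors of manifolds with boundary. \emph{Algebr. Comb.}, 3:887--911, 2020. Results are numbered here as in arXiv:1909.06729.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.

\bibitem{Schenzel} P.~Schenzel. On the number of faces of simplicial complexes and the purity of Frobenius. \emph{Math. Z.}, 178:125--142, 1981.

\bibitem{Stanley-80} R.~P.~Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. Math.}, 35:236--238, 1980.

\bibitem{Stanley-96} R.~P.~Stanley. \emph{Combinatorics and Commutative Algebra}. Birkh\"auser, second edition, 1996.

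\bibitem{Swartz} E.~Swartz. Face enumeration---from spheres to manifolds. \emph{J. Eur. Math. Soc.}, 11:449--485, 2009.

\bibitem{Whiteley} W.~Whiteley. Vertex splitting in isostatic frameworks. \emph{Structural Topology}, 16:23--30, 1990.

\end{thebibliography}
}
\end{document}
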